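\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage[nosort]{cite}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\zb}{\bar{z}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Null}{\mathsf{N}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\vspace*{2cm}

\begin{center}
{\Large\bfseries Steinmann relations and non-uniqueness \\ for the octagon bootstrap\par}
\vspace{3cm}

\textbf{Abstract}\vspace{7mm}

\begin{minipage}{12.7cm}
We settle two statements underlying Coronado's bootstrap of the octagon in planar
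$\mathcal{N}=4$ super Yang-Mills theory. We prove that his Hankel minors form a basis of
the polynomials in ladder integrals obeying the Steinmann relations. We then disprove the
assertion that these relations and the double null limit fix the octagon at all loops: at
every order from $32$ loops on there is a non-zero Steinmann polynomial whose double null
limit vanishes. No fixed number of power corrections restores uniqueness.
\end{minipage}
\vskip 2cm
{\small PACS numbers: 11.25.Hf, 11.55.Bq, 02.30.Ik}
\vskip 0.1cm
{\small Keywords: Octagon, Ladder integrals, Steinmann relations, \\ Rogers-Ramanujan partitions}
\vskip 2cm
\end{center}

\newpage
\tableofcontents

\section{Introduction}
\label{sec:intro}

Conformal ladder integrals were evaluated for any number of loops by Usyukina and
Davydychev \cite{UD}, and they have since become the building blocks of several exact
results in four dimensions. A product of ladders usually has a double discontinuity which
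is forbidden by the Steinmann relations \cite{Steinmann}. Basso and Dixon noticed that this
discontinuity cancels in Hankel determinants of ladders, and they were led to a formula for
rectangular fishnet diagrams \cite{BD} which has since been proved, see \cite{BDKKZ}.
Polynomials in ladders also govern a four-point function of long protected operators in
planar $\mathcal{N}=4$ super Yang-Mills theory. Its loop corrections are the square of a
function called the octagon \cite{Cor1}.

In \cite{Cor2} Coronado proposed to define the octagon by three axioms: it is a polynomial
in ladders at each loop order, it obeys the Steinmann relations, and its logarithm is at
most quadratic in the large logarithms of the double null limit. The proposal contains two
all-loop statements. The first is that certain minors of the Hankel matrix of ladders form a
basis of the solutions of the first two axioms. The second is that the third axiom fixes
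every coefficient in this basis, once the coupling has been normalised. Both statements were
inferred from explicit computations, which were carried to $24$ loops.

The octagon itself is by now well understood. Kostov, Petkova and Serban expressed it as a
determinant whose weak coupling expansion is a sum of minors \cite{KPS1,KPS2}, and Belitsky
and Korchemsky obtained its double null limit in closed form \cite{BK1,BK2}. These works
provide a solution of the axioms but do not show that it is the only one. Uniqueness is
quoted in the later literature \cite{CHC}, and the search for a counterpart at non-zero
bridge length led to the bootstrap of \cite{OV}. As for the basis of minors, it is still
recorded as a conjecture in the recent work \cite{DDFM}. To our knowledge neither
statement has been proved or disproved.

Here we show that the first statement is true and the second is false. For the first we
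reduce the Steinmann relations to the vanishing of a symmetric polynomial at coinciding
arguments. This is the condition met by Feigin and Stoyanovsky in their study of
$\widehat{\mathfrak{sl}}_2$ at level one \cite{FS}, and it implies that the solutions are
counted by Rogers-Ramanujan partitions. Their number eventually exceeds the number of
coefficients available in the double null limit. A shift equation satisfied by that limit
sharpens the comparison, and it yields an ambiguity at every order from $32$ loops on.
The known formulas for the octagon are not affected. What fails is its characterisation
by the three axioms.

Section~\ref{sec:ladder} sets up the ladders and states the axioms. The Steinmann relations
are solved in Section~\ref{sec:steinmann}, and Section~\ref{sec:boot} deals with the
double null limit and the failure of uniqueness. Section~\ref{sec:conclusion} lists what
remains open. The analytic and combinatorial facts used along the way are proved in three
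appendices.

\section{Ladder description of the octagon}
\label{sec:ladder}

We follow the conventions of \cite{Cor2}. The cross-ratios $z$ and $\zb$ are independent
variables, and we write $v=(1-z)(1-\zb)$.

\paragraph{Definition.} For $p\geq 1$ the $p$-loop ladder is
\begin{equation}
\label{ladder}
f_p = -\frac{v}{p\,(z-\zb)} \sum_{k=0}^{p} \binom{p}{k} (p+k)! \,
\big[-\log (z\zb)\big]^{p-k} \big[ \Li_{p+k}(z) - \Li_{p+k}(\zb) \big] \; ,
\end{equation}
with principal branches for $0<z,\zb<1$. We show in Appendix~\ref{sec:polylog} that the
functions $f_1,f_2,\dots$ are algebraically independent over the field
\begin{equation}
\label{field}
\mathbb{K} = \mathbb{C}(z,\zb,\log z,\log \zb) \; .
\end{equation}
In particular we may identify an element of the polynomial ring
$\cR=\mathbb{Q}[f_1,f_2,\dots]$ with the function it defines. The monomial
$f_{p_1}\cdots f_{p_n}$ has \emph{degree} $n$ and \emph{loop order} $p_1+\dots+p_n$.
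The span of the monomials of loop order $\ell$ is denoted by $\cR_\ell$.

\paragraph{Discontinuity.} Near $z=\zb=1$ the ladders take the form
\begin{equation}
\label{logv}
f_p = h_p + \rho \, u_0^{\,p-1} \log v \; , \qquad
\rho = \frac{v}{z-\zb} \log \frac{z}{\zb} \; , \qquad
u_0 = - \log z \, \log \zb \; ,
\end{equation}
where $h_p$, $\rho$ and $u_0$ are holomorphic. This formula is known from \cite{BD} and is
rederived in Appendix~\ref{sec:polylog}. The discontinuity $\Disc$ of a function is its
change under $\log v\to\log v+2\pi\ii$, and the Steinmann relations read
\begin{equation}
\label{steinmann}
\Disc \, \Disc \, P = 0 \; .
\end{equation}
They say that $P$ contains at most one power of $\log v$. We call the solutions
$P\in\cR$ \emph{Steinmann polynomials}. They form a vector space $\cS$, and we set
$\cS_\ell=\cS\cap\cR_\ell$.

\paragraph{Double null limit.} This is the regime $z\to 0$, $\zb\to\infty$. We take
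$z$ and $\zb$ negative with $\log(z\zb)$ real, and we put
\begin{equation}
w = 1/\zb \; , \qquad a=\log(-z) \; , \qquad b=\log(-w) \; .
\end{equation}
By Appendix~\ref{sec:null}, each ladder is a power series in $z$ and $w$ with coefficients
in $\mathbb{Q}[\pi^2,a,b]$. The double null limit $\Null(P)$ of $P\in\cR$ is the
coefficient of $z^0w^0$ in its expansion. Hence $\Null$ is a ring homomorphism, and the
same appendix gives
\begin{equation}
\label{nullf}
\Null(f_p) = -\frac{1}{p} \big\langle (a+X)^p (b+X)^p \big\rangle \; , \qquad
\langle F(X) \rangle = \int_{-\infty}^{\infty} \frac{F(X)\,\dd X}{4\cosh^2(X/2)} \; .
\end{equation}
The moments of this average are $\langle X^k\rangle = m_k\pi^k$, where
$\sum_k m_k s^k/k! = s/\sin s$. The $m_k$ are rational and vanish for odd $k$. After
expanding the binomials, (\ref{nullf}) is Eq.~(12) of \cite{Cor2}.

\paragraph{Bootstrap axioms.} A solution of the bootstrap problem of \cite{Cor2} is a
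formal power series in the coupling,
\begin{equation}
\label{series}
\Oct = 1 + \sum_{\ell\geq 1} g^{2\ell} \, \Oct_\ell \; , \qquad \Oct_1=f_1 \; ,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] Each $\Oct_\ell$ belongs to $\cR_\ell$.
\item[(ii)] Each $\Oct_\ell$ satisfies (\ref{steinmann}).
\item[(iii)] Each coefficient of the series $\log\Null(\Oct)$ has degree at most two in
$(a,b)$.
\end{enumerate}
The condition $\Oct_1=f_1$ normalises the coupling. The determinant of \cite{KPS1,KPS2}
satisfies (i) and (ii). According to \cite{BK1,BK2} it also satisfies (iii), with
\begin{equation}
\label{BK}
\log\Null(\Oct) = -\frac{\log\cosh 2\pi g}{8\pi^2}\,(a+b)^2 + \frac{g^2}{4}\,(a-b)^2
-\frac{1}{8}\log\frac{\sinh 4\pi g}{4\pi g} \; .
\end{equation}
We use these results only to know that the axioms have at least one solution.

\section{Steinmann relations}
\label{sec:steinmann}

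We first turn (\ref{steinmann}) into an algebraic condition and then solve it. The
arguments of this section also apply to polynomials with complex coefficients.

\paragraph{Discontinuity operator.} For an indeterminate $u$ consider the derivation
\begin{equation}
\label{E}
\cE(u) = \sum_{p\geq 1} u^{p-1} \frac{\partial}{\partial f_p} \; .
\end{equation}
These operators commute with each other and lower the degree by one. By (\ref{logv}), the
shift of $\log v$ leaves $\rho$ and $u_0$ unchanged and sends $f_p$ to
$f_p+2\pi\ii\rho\,u_0^{\,p-1}$. Taylor's formula therefore gives
\begin{equation}
\label{disc2}
\Disc\,\Disc\,P = \big(e^{T}-1\big)^2 P
= \left(\frac{e^{T}-1}{T}\right)^{2} T^2 P \; , \qquad T = 2\pi\ii\rho\,\cE(u_0) \; .
\end{equation}
The right-hand side is an element of $\mathbb{K}[f_1,f_2,\dots]$. Since the ladders are
algebraically independent over $\mathbb{K}$, it vanishes as a function if and only if it
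vanishes as a polynomial. The operator $(e^T-1)/T=1+T/2+\dots$ is invertible on this ring
because $T$ lowers the degree. Thus (\ref{steinmann}) is equivalent to $\cE(u_0)^2P=0$.
The coefficients of this polynomial are polynomials in the non-constant function $u_0$,
with constant coefficients. We conclude that
\begin{equation}
\label{EE}
P\in\cS \quad\Longleftrightarrow\quad \cE(u)^2 P = 0 \quad \text{identically in } u \; .
\end{equation}
The coefficient of $u^k$ in $\cE(u)^2$ lowers the degree by $2$ and the loop order by
$k+2$. Consequently $P$ lies in $\cS$ exactly when all its components of fixed degree and
loop order do.

\paragraph{Symmetric polynomials.} To a homogeneous $P$ of degree $n$ we attach
\begin{equation}
\label{hat}
\widehat{P}(u_1,\dots,u_n) = \cE(u_1)\cdots\cE(u_n)\,P \; .
\end{equation}
The monomial $f_{p_1}\cdots f_{p_n}$ is sent to the sum of
$\prod_i u_{\sigma(i)}^{\,p_i-1}$ over all permutations $\sigma$, which is a non-zero
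multiple of a monomial symmetric polynomial. Hence (\ref{hat}) is a linear bijection onto
the symmetric polynomials in $n$ variables. It maps loop order $\ell$ to total degree
$\ell-n$.

\paragraph{Zeroes on the diagonal.} For $n\geq 2$, the image of $\cE(u)^2P$ under
(\ref{hat}) is $\widehat{P}(u,u,u_3,\dots,u_n)$. So (\ref{EE}) holds if and only if
$\widehat{P}$ vanishes at $u_1=u_2$. By symmetry this means that $\widehat{P}$ is the
product of $\Delta=\prod_{i<j}(u_j-u_i)$ and an antisymmetric polynomial. For $n=1$ there
is no condition and $\Delta=1$. The alternants form a basis of the antisymmetric
polynomials, and therefore the Steinmann polynomials of degree $n$ correspond to the space
with basis
\begin{equation}
\label{alternant}
\Delta \, \det\big( u_i^{\,\beta_j} \big)_{i,j=1}^{n} \; , \qquad
0\leq\beta_1<\dots<\beta_n \; .
\end{equation}
This is the functional model of \cite{FS} at level one.

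It remains to identify the polynomials in ladders behind (\ref{alternant}). The minors
proposed in \cite{Cor2} are
\begin{equation}
\label{minor}
M_{k_1,\dots,k_n} = \det\big( f_{k_j+i-j} \big)_{i,j=1}^{n} \; , \qquad
k_1\geq 1 \; , \quad k_{j+1}\geq k_j+2 \; ,
\end{equation}
and their relation with Schur polynomials is discussed in \cite{DDFM}. Acting on the $j$-th
column, $\cE(u)$ produces the constant column $u^{k_j-j}(1,u,\dots,u^{n-1})^{\mathsf{T}}$.
In (\ref{hat}) the $n$ operators must therefore act on $n$ different columns, and we find
\begin{equation}
\label{hatM}
\widehat{M}_{k_1,\dots,k_n}
= \sum_{\sigma} \det\big( u_{\sigma(j)}^{\,i-1} \big) \prod_{j=1}^{n} u_{\sigma(j)}^{\,k_j-j}
= \Delta \, \det\big( u_i^{\,k_j-j} \big) \; .
\end{equation}
With $\beta_j=k_j-j$, the inequalities in (\ref{minor}) become those in (\ref{alternant}).
This proves the first statement of \cite{Cor2}.

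\paragraph{Basis of Steinmann polynomials.} \emph{For every $\ell\geq1$, the minors
(\ref{minor}) with $k_1+\dots+k_n=\ell$ form a basis of $\cS_\ell$. The dimension
$r(\ell)$ of $\cS_\ell$ is the number of partitions of $\ell$ whose parts differ by at
least two, so that}
\begin{equation}
\label{RR}
\sum_{\ell\geq 0} r(\ell)\, q^\ell = \sum_{n\geq 0} \frac{q^{n^2}}{(1-q)(1-q^2)\cdots(1-q^n)} \; .
\end{equation}
The formula (\ref{RR}) follows by subtracting $2j-1$ from $k_j$, which leaves an arbitrary
partition with at most $n$ parts. It is the sum side of the first Rogers-Ramanujan identity.

\paragraph{Fishnet determinants.} The same description settles a uniqueness property which
was checked in \cite{BD} for square fishnets up to size nine. Let $m\leq n$, and let $P$ be
a Steinmann polynomial of degree $m$ and loop order $mn$ involving only
$f_1,\dots,f_{m+n-1}$. An antisymmetric polynomial is divisible by $\Delta$, so
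$\widehat{P}/\Delta^2$ is a polynomial. It is homogeneous of degree $m(n-m)$ and has degree
at most $n-m$ in each of its $m$ variables. It is thus a multiple of
$(u_1\cdots u_m)^{n-m}$, and by (\ref{hatM}) $P$ is a multiple of the fishnet determinant
$\det(f_{n-m+i+j-1})_{i,j=1}^{m}$.

\section{The bootstrap problem}
\label{sec:boot}

The axiom (iii) involves $\Oct_\ell$ only through $\Null(\Oct_\ell)$. It cannot detect an
element of
\begin{equation}
\label{kernel}
\cK_\ell = \{ P\in\cS_\ell \, : \, \Null(P)=0 \} \; ,
\end{equation}
and our aim is to bound the dimension of this space from below. We shall need two
properties of the numbers $r(\ell)$, which are established in Appendix~\ref{sec:count}.

\paragraph{Counting properties.} We have
\begin{equation}
\label{values}
r(29)=102 \; , \qquad r(30)=117 \; , \qquad r(31)=131 \; , \qquad r(32)=149 \; ,
\end{equation}
and for all $m\geq 32$,
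\begin{equation}
\label{increment}
r(m)-r(m-1) \geq \lfloor m/2 \rfloor + 2 \; .
\end{equation}

\paragraph{Reduced variables.} Since $(a+X)(b+X)=ab+(a+b)X+X^2$ and the odd moments
vanish, the limit (\ref{nullf}) depends only on
\begin{equation}
\label{xte}
x=ab \; , \qquad t=\pi^2(a+b)^2 \; , \qquad \epsilon=\pi^2 \; .
\end{equation}
More precisely, regard $x$, $t$ and $\epsilon$ as indeterminates and define a ring
homomorphism $\Phi:\cR\to\mathbb{Q}[x,t,\epsilon]$ by
\begin{equation}
\label{Phi}
\Phi(f_p) = -(p-1)! \sum_{i+2j+k=p} \frac{m_{2j+2k}}{i!\,(2j)!\,k!}\; x^i \, t^j \, \epsilon^k \; .
\end{equation}
By the multinomial theorem, $\Null(P)$ is obtained from $\Phi(P)$ through the substitution
(\ref{xte}). If we give $x$, $t$ and $\epsilon$ the weights $1$, $2$ and $1$, then
$\Phi(\cR_\ell)$ consists of polynomials of weight $\ell$. It lies in the span of
\begin{equation}
\label{monomials}
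x^{\ell-m} \, t^j \, \epsilon^{m-2j} \; , \qquad 0\leq m\leq \ell \; , \quad
0\leq j\leq \lfloor m/2\rfloor \; .
\end{equation}
There are $\lfloor(\ell+2)^2/4\rfloor$ such monomials, whereas $r(\ell)$ grows faster than
any power of $\ell$. This already shows that $\cK_\ell\neq0$ for large $\ell$. To reach
$32$ loops we use one more piece of structure.

\paragraph{Shift equation.} Differentiating (\ref{Phi}) we get $\partial_x\Phi(f_1)=-1$ and
$\partial_x\Phi(f_p)=(p-1)\Phi(f_{p-1})$ for $p\geq2$. By the chain rule,
\begin{equation}
\label{shift}
\partial_x \, \Phi(P) = \Phi(DP) \; , \qquad
D = -\frac{\partial}{\partial f_1} + \sum_{p\geq 2} (p-1) f_{p-1} \frac{\partial}{\partial f_p} \; ,
\end{equation}
for all $P\in\cR$. The sum in $D$ is the operator that appears in the study of antipodal
self-duality \cite{DD}, and the polynomials it annihilates correspond to shift invariant
symmetric polynomials \cite{DDFM,MT}. Here the additional term $-\partial/\partial f_1$ is
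essential.

The derivation $D$ lowers the loop order by one, and we claim that it preserves the
Steinmann relations. Indeed, the derivations $[\cE(u),D]$ and $\partial_u\cE(u)$ take the
same value $(p-1)u^{p-2}$ on each $f_p$, so they are equal. As $\cE(u)$ commutes with
$\partial_u\cE(u)$, moving $D$ through two factors gives
\begin{equation}
\label{comm}
\cE(u)^2 \, D P = (D+\partial_u) \, \cE(u)^2 P \; .
\end{equation}
The criterion (\ref{EE}) now shows that
\begin{equation}
\label{DS}
D \, \cS_\ell \subset \cS_{\ell-1} \; .
\end{equation}

A Steinmann polynomial with $DP=0$ has a double null limit that does not involve $x$. The
first non-constant example occurs at four loops, where $P=f_1f_3-f_2^2+\frac13 f_4$ gives
\begin{equation}
\Phi(P) = -\frac{1}{15}\,t^2 - \frac{208}{315}\,t\,\epsilon^2 - \frac{2816}{4725}\,\epsilon^4 \; .
\end{equation}

\paragraph{Thirty-two loops.} By (\ref{DS}) and (\ref{values}), the kernel of $D$ on
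$\cS_{32}$ has dimension at least $149-131=18$. By (\ref{shift}), $\Phi$ maps this kernel
into the span of the $17$ monomials $t^j\epsilon^{32-2j}$ with $0\leq j\leq16$. Hence some
non-zero element of $\cS_{32}$ is sent to zero, and $\cK_{32}\neq0$.

\paragraph{Higher loops.} Let $\ell\geq32$, and let $V$ be the kernel of
$D^{\ell-31}:\cS_\ell\to\cS_{31}$. Then $\dim V\geq r(\ell)-r(31)$. For $P\in V$, the
equation (\ref{shift}) shows that $\Phi(P)$ has degree at most $\ell-32$ in $x$. Thus
$\Phi(V)$ lies in the span of the monomials (\ref{monomials}) with $32\leq m\leq\ell$.
The kernel of $\Phi$ on $V$ is contained in $\cK_\ell$, and so
\begin{equation}
\label{sum}
\dim\cK_\ell \geq \sum_{m=32}^{\ell} \Big( r(m)-r(m-1)-\lfloor m/2\rfloor-1 \Big) \; .
\end{equation}
Each term of this sum is positive by (\ref{increment}). The sum is evaluated using
$r(31)=131$ and $\lfloor 33^2/4\rfloor=272$, and we arrive at our main result.

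\paragraph{Failure of uniqueness.} \emph{For every $\ell\geq32$,}
\begin{equation}
\label{main}
\dim\cK_\ell \;\geq\; r(\ell) - \left\lfloor \frac{(\ell+2)^2}{4} \right\rfloor + 141
\;\geq\; \ell-31 \; .
\end{equation}
\emph{If $\Oct$ is a solution of the axioms (i)--(iii), then so is}
\begin{equation}
\label{deform}
\Oct' = \Oct + \sum_{\ell\geq 32} g^{2\ell} P_\ell
\end{equation}
\emph{for every choice of $P_\ell\in\cK_\ell$, and different choices give different
series of functions. In particular the axioms do not have a unique solution.}

\medskip
For the second part, note that (i) and (ii) are linear conditions, that the one-loop term is
unchanged, and that $\Null(\Oct')=\Null(\Oct)$. Thus (iii) holds to all orders, and no
condition at a higher loop order can remove an ambiguity introduced at a lower one.
Different choices give different functions because the ladders are algebraically
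independent.

Since $\Oct'$ and $\Oct$ have the same double null limit, uniqueness still fails if (iii) is
replaced by the exact formula (\ref{BK}). The ambiguity is also large. Lehner's asymptotic
formula for Rogers-Ramanujan partitions \cite{Lehner} gives
\begin{equation}
\label{lehner}
\log r(\ell) \sim 2\pi\sqrt{\ell/15} \qquad (\ell\to\infty) \; ,
\end{equation}
and (\ref{main}) then implies $\dim\cK_\ell/\dim\cS_\ell\to1$. At high loop order, almost
all directions in the space of Steinmann polynomials are left free.

\paragraph{The inductive step.} In \cite{Cor2} the axiom (iii) is solved one loop at a
time. The coefficient of $g^{2\ell}$ in $\log\Null(\Oct)$ is $\Null(\Oct_\ell)$ plus terms
fixed by lower orders. The $\ell$-th step therefore has a unique solution only if no
non-zero $P\in\cS_\ell$ has a limit $\Null(P)$ of degree at most two in $(a,b)$. This
condition already fails at $\ell=30$. The kernel of $D$ on $\cS_{30}$ has dimension at
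least $117-102=15$, and it suffices to cancel the $14$ coefficients of
$t^j\epsilon^{30-2j}$ with $2\leq j\leq15$. We do not claim that this earlier ambiguity
extends to a solution at all orders.

\paragraph{Power corrections.} One might hope to repair the bootstrap by prescribing some
subleading terms of the expansion around the null square. The following statement shows
that no fixed number of them is enough.

\medskip\noindent
\emph{If $(J+1)^2(\ell+1)^3<r(\ell)$, there is a non-zero $P\in\cS_\ell$ in which the
coefficients of $z^iw^j$ vanish for all $0\leq i,j\leq J$. For any fixed
$c<\pi/\sqrt{15}$, this applies to all $J\leq e^{c\sqrt{\ell}}$ once $\ell$ is large enough.}

\medskip
Indeed, by (\ref{expansion}) every coefficient in the expansion of $f_p$ is a polynomial
over $\mathbb{Q}$ of degree at most $p$ in each of $\pi^2$, $a$ and $b$. For $P\in\cR_\ell$
these degrees are at most $\ell$. The vanishing of $(J+1)^2$ coefficients thus follows from
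at most $(J+1)^2(\ell+1)^3$ linear equations over $\mathbb{Q}$, while $\cS_\ell$ has
dimension $r(\ell)$. The last assertion is a consequence of (\ref{lehner}).

\paragraph{Single light-cone limit.} The situation changes if $z\to0$ at fixed
$0<\zb<1$. In this limit (\ref{ladder}) is a polynomial of degree $p$ in $-\log z$, up to
terms which tend to zero, and its leading coefficient is
\begin{equation}
c_p(\zb) = (p-1)! \, \frac{\zb-1}{\zb} \, \Li_p(\zb) \; .
\end{equation}
For $P\in\cR_\ell$ the coefficient of $(-\log z)^\ell$ is therefore $P(c_1,c_2,\dots)$. The
functions $c_p$ are algebraically independent by Appendix~\ref{sec:polylog}, so this
coefficient vanishes only for $P=0$. Hence \emph{a series obeying (i) is determined at all
loops by its leading logarithms in the single light-cone limit, given as functions of
$\zb$}. These are the data used by Olivucci and Vieira in place of (iii) \cite{OV}, and
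their version of the bootstrap has no ambiguity of the form (\ref{deform}).

\section{Concluding remarks}
\label{sec:conclusion}

We have solved the Steinmann relations in the ring of ladder integrals, and the solutions
are spanned by the minors proposed in \cite{Cor2}. There are too many of them for the
double null limit to tell apart. The number of Steinmann polynomials overtakes the number
of conditions slowly, which explains why the failure of uniqueness was not seen in explicit
computations.

Our proof is a dimension count. It produces an element of $\cK_{32}$ as a solution of
$17$ linear equations in at least $18$ unknowns, and we have not written out its
coefficients. Nor have we shown that $32$ is optimal. Together with the computation of
\cite{Cor2}, our result places the first order at which two solutions can differ between
$25$ and $32$ loops.

All the deformations (\ref{deform}) share the double null limit (\ref{BK}). It remains open
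whether the axioms at least determine this limit, and with it the anomalous dimension
proportional to $\log\cosh2\pi g$. An answer seems to require lower bounds on the rank of
$\Phi$ on $\cS_\ell$, whereas only upper bounds were needed here.

\appendix

\section{Polylogarithm properties}
\label{sec:polylog}

The facts about polylogarithms used here are standard, see for instance \cite{MPH}. We
include the short arguments in the form needed for the ladders.

\paragraph{Behaviour at $z=\zb=1$.} Starting from $\Li_1(z)=-\log(1-z)$ and
$z\partial_z\Li_j=\Li_{j-1}$, induction on $j$ gives
\begin{equation}
\label{Li1}
\Li_j(z) = -\frac{\log^{j-1}z}{(j-1)!}\,\log(1-z) + \text{holomorphic}
\end{equation}
near $z=1$. Put $A=\log z$, $B=\log\zb$ and $\Lambda=-A-B$. The coefficient of $\log(1-z)$
in (\ref{ladder}) is $v/(z-\zb)$ times
\begin{equation}
\frac1p\sum_{k=0}^{p}\binom{p}{k}(p+k)\,\Lambda^{p-k}A^{p+k-1}
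= A^{p-1}(A+\Lambda)^{p-1}(2A+\Lambda) = (-AB)^{p-1}(A-B) \; .
\end{equation}
The first equality is obtained by differentiating $A^p(A+\Lambda)^p/p$ with respect to $A$
at fixed $\Lambda$. The coefficient is thus $\rho\,u_0^{\,p-1}$. It is symmetric in $z$ and
$\zb$, as is $f_p$, so $\log(1-\zb)$ has the same coefficient. The remaining terms are an
antisymmetric holomorphic function divided by $z-\zb$, which is holomorphic. This proves
(\ref{logv}).

\paragraph{Independence of polylogarithms.} Let $\mathbb{L}$ be the field of germs generated
over $\mathbb{K}$ by all $\Li_j(z)$ and $\Li_j(\zb)$, at a base point with $0<z,\zb<1$.
Continuing $z$ around $0$ and around $1$, at fixed $\zb$, defines automorphisms $\sigma_0$
and $\sigma_1$ of $\mathbb{L}$. The first adds $2\pi\ii$ to $\log z$ and fixes the other
generators. The second fixes $\mathbb{K}$ and the $\Li_j(\zb)$, and it acts on $\Li_j(z)$
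according to (\ref{Li1}). Therefore $\sigma_0^k\sigma_1\sigma_0^{-k}$ fixes $\mathbb{K}$
and the $\Li_j(\zb)$, and it acts by
\begin{equation}
\label{translate}
\Li_j(z) \mapsto \Li_j(z) - 2\pi\ii\,\frac{(\log z+2\pi\ii k)^{j-1}}{(j-1)!} \; .
\end{equation}
There are analogous automorphisms with $z$ and $\zb$ exchanged.

Fix $n$ and consider the point
\begin{equation}
y=\big(\Li_1(z),\dots,\Li_n(z),\Li_1(\zb),\dots,\Li_n(\zb)\big)\in\mathbb{L}^{2n} \; .
\end{equation}
The automorphisms above with $0\leq k<n$ translate $y$ by $2n$ vectors
$e_1,\dots,e_{2n}\in\mathbb{K}^{2n}$. These vectors form a basis, because their matrix
consists of two Vandermonde blocks up to non-zero factors. Suppose that a polynomial $Q$
over $\mathbb{K}$ vanishes at $y$. Applying the automorphisms and their inverses we get
$Q(y+\sum_i\nu_ie_i)=0$ for all $\nu\in\mathbb{Z}^{2n}$. A polynomial in $\nu$ over a field
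of characteristic zero which vanishes on $\mathbb{Z}^{2n}$ is zero, and hence $Q=0$. Thus
the $\Li_j(z)$ and $\Li_j(\zb)$ are algebraically independent over $\mathbb{K}$.

\paragraph{Independence of ladders.} By (\ref{ladder}), $f_p$ is a linear form over
$\mathbb{K}$ in these polylogarithms. It contains $\Li_{2p}(z)$ with a non-zero coefficient
and no polylogarithm of higher index. The forms $f_1,f_2,\dots$ are therefore linearly
independent, and linearly independent forms in algebraically independent elements are
algebraically independent.

\section{Expansion around the null square}
\label{sec:null}

The average in (\ref{nullf}) is taken over a symmetric probability distribution with
$\mathrm{Prob}(X>s)=1/(1+e^{s})$ and $\langle e^{sX}\rangle=\pi s/\sin\pi s$ for $|s|<1$.
Write $y_+=\max(y,0)$. For real $\mu$ and $j\geq1$, the Fermi-Dirac integral for the
polylogarithm becomes
\begin{equation}
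-j!\,\Li_j(-e^{\mu}) = \int_0^\infty \frac{j\,s^{j-1}\,\dd s}{1+e^{s-\mu}}
= \big\langle (\mu+X)_+^j \big\rangle \; .
\end{equation}
We combine this with the identity $y^j=y_+^j+(-1)^j(-y)_+^j$ and the symmetry
$X\to-X$. For $\mu=-b$ the result is the inversion formula
\begin{equation}
\label{inversion}
-j!\,\Li_j(\zb) = \big\langle (X-b)^j \big\rangle + (-1)^j j!\,\Li_j(w) \; .
\end{equation}
In the same variables we have
\begin{equation}
-\log(z\zb)=b-a \; , \qquad \frac{v}{z-\zb}=\frac{(1-z)(1-w)}{1-zw} \; .
\end{equation}
When these relations are inserted in (\ref{ladder}), the averages are summed by
\begin{equation}
\sum_{k=0}^{p}\binom{p}{k}(b-a)^{p-k}(X-b)^{p+k} = (X-a)^p(X-b)^p \; .
\end{equation}
Using the symmetry $X\to-X$ once more we obtain, for $-1<z,w<0$,
\begin{align}
\label{expansion}
f_p = -\frac{(1-z)(1-w)}{p\,(1-zw)} & \bigg\{ \big\langle (a+X)^p(b+X)^p \big\rangle \nonumber\\
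&+ \sum_{k=0}^{p}\binom{p}{k}(p+k)!\,(b-a)^{p-k}
\Big[ \Li_{p+k}(z)+(-1)^{p+k}\Li_{p+k}(w) \Big] \bigg\} \; .
\end{align}
This is a power series in $z$ and $w$. Its coefficients are polynomials over $\mathbb{Q}$
of degree at most $p$ in each of $\pi^2$, $a$ and $b$, and its constant term is
(\ref{nullf}).

\section{Counting of Steinmann polynomials}
\label{sec:count}

Let $p_n(k)$ be the number of partitions of $k$ into at most $n$ parts. It is computed from
$p_n(k)=p_{n-1}(k)+p_n(k-n)$, with $p_1(k)=1$ for $k\geq0$ and $p_n(k)=0$ for $k<0$. By
(\ref{RR}) we have $r(\ell)=\sum_{n\geq1}p_n(\ell-n^2)$ for $\ell\geq1$, and only
$n\leq5$ contribute when $\ell<36$. This gives the following values, which include
(\ref{values}).
\begin{equation}
\begin{array}{c|ccccc|c}
\ell & p_1(\ell-1) & p_2(\ell-4) & p_3(\ell-9) & p_4(\ell-16) & p_5(\ell-25) & r(\ell) \\ \hline
29 & 1 & 13 & 44 & 39 & 5 & 102 \\
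30 & 1 & 14 & 48 & 47 & 7 & 117 \\
31 & 1 & 14 & 52 & 54 & 10 & 131 \\
32 & 1 & 15 & 56 & 64 & 13 & 149 \\
33 & 1 & 15 & 61 & 72 & 18 & 167
\end{array}
\end{equation}

Now set $d(m)=r(m)-r(m-1)$. The table gives $d(32)=d(33)=18$, which is (\ref{increment})
for $m=32$ and $m=33$. Multiplying (\ref{RR}) by $(1-q)(1-q^2)$ we see that, for $m\geq4$,
the difference $d(m)-d(m-2)$ is the coefficient of $q^m$ in
\begin{equation}
\sum_{n\geq2} q^{n^2} \prod_{i=3}^{n}\frac{1}{1-q^i} \; .
\end{equation}
Every term of this sum has non-negative coefficients. The term $n=4$ equals
$q^{16}/[(1-q^3)(1-q^4)]$, and its coefficient of $q^m$ is positive for $m\geq22$ because
each integer greater than five is a sum of threes and fours. Hence $d(m)\geq d(m-2)+1$ for
$m\geq22$, and (\ref{increment}) follows for all $m\geq32$ by induction.

\end{document}
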